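# Probing CP violation in exclusive $b\to s$ transitions with an arbitrary invisible final state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the time-dependent analysis of $b\to s\nu\bar\nu$ decays to any invisible final state. For local couplings to a relativistic invisible sector, CPT forbids direct CP asymmetries in $B\to K^{(*)}+$ invisible, even if that sector has large strong phases. The time dependence then reduces to one complex number for each polarisation and missing mass. For couplings to quark bilinears, we express these numbers through spectral functions and find their exact allowed region. We obtain a model-independent criterion for a new CP phase and a bound on the non-neutrino fraction of the signal that needs no form factors. The asymmetry in $B_d\to K_SX$ is $+0.74$ for an axion-like particle and $-0.74$ for a Higgs-mixed scalar, although their flavour-specific distributions coincide for $m_s\to0$.

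## 1. Introduction

Belle II has found $\mathcal B(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5}$ [1], which is $2.7\sigma$ above the Standard Model (SM) value $(4.97\pm0.37)\times10^{-6}$ [2]. The spectrum is described better by adding an invisible boson of mass $2.1$ GeV, with a branching ratio of about $9.2\times10^{-6}$ [3]. Pairs of light particles are also viable [4,5]. An interpretation of these decays should therefore allow the missing energy to be carried by New Physics (NP) states.

Two probes of CP violation have been proposed for these transitions. Descotes-Genon, Fajfer, Kamenik and Novoa-Brunet [6] introduced the interference between mixing and decay in $B_d\to K_S\nu\bar\nu$, $B_d\to K^{*0}\nu\bar\nu$ and $B_s\to\phi\nu\bar\nu$. Altmannshofer and Roy [7] recently added a T-odd asymmetry in $\Lambda_b\to\Lambda\nu\bar\nu$. Both works assume left-handed neutrinos, vector operators that conserve lepton flavour, and no strong phases. Studies of other operators and of light particles [4,8,9] have dealt with rates and polarisations and, to our knowledge, have not treated mixing.

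Here we remove these restrictions from the analysis of Ref. [6]. The absence of direct CP violation becomes a consequence of CPT. The mixing observables are obtained for any invisible sector, together with the exact range of values that they can take. They also measure a property to which the rates are blind, the CP parity of the invisible state. For neutrinos, we show how the transverse observables of Ref. [6] can be used without form factors.

Several ingredients are borrowed. These are the factorisation of hidden-sector rates [10], the CPT cancellation of rate asymmetries [11], and the charge-conjugation argument of Ref. [12]. Our unit-disc bound is the analogue of the Grossman–Nir bound [13]. The role of the CP parity of the recoiling system is known in $K_L$ decays, for light scalars [14] and for neutrinos of different flavours [15]. One step uses a theorem from quantum measurement theory [16].

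Sec. 2 sets up the Hamiltonian and treats the observables without mixing. Sec. 3 derives the time dependence and the allowed regions. Sec. 4 gives benchmarks and statistical estimates, and Sec. 5 concludes.

## 2. Effective Hamiltonian and standard observables

We consider
$$
\mathcal H_{\rm eff}=\lambda_t\sum_a J_aO_a+{\rm h.c.},\qquad \lambda_t=V_{tb}V_{ts}^* . \tag{1}
$$
Here $J_a$ is any local QCD operator mediating $b\to s$. The local bosonic operator $O_a$ belongs to the invisible sector and includes the Wilson coefficient. The two share $n_a$ contracted Lorentz indices. Neutrinos are part of the invisible sector, so Eq. (1) contains the SM. We assume the following:

- We work to first order in $\mathcal H_{\rm eff}$, with no other interaction between hadrons and the invisible sector. In particular, the tree-level $\tau$ contribution to $B^+$ decays is subtracted.
- The invisible sector is a unitary, local, Poincaré-invariant quantum field theory. It may be strongly coupled and may violate CP and lepton number.
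- All its states escape detection and are summed over.

We treat $K^*$ and $\phi$ as narrow. We neglect CP violation in kaons and take $|q/p|_B=1$ in $B$ mixing.

Let $M$ be a meson of spin 0 or 1, with momentum $k$ and, for spin 1, a real polarisation vector $\epsilon$. The decays $\bar B\to\bar MX$ and $B\to MX$ leave the invisible sector in the states
$$
|\bar\psi\rangle=\lambda_t\sum_a\langle\bar M|J_a|\bar B\rangle\,O_a|0\rangle,\qquad
|\psi\rangle=\lambda_t^*\sum_a\langle M|J_a^\dagger|B\rangle\,O_a^\dagger|0\rangle . \tag{2}
$$
At missing momentum $q=p_B-k$, we define the positive semidefinite product
$$
(\alpha,\beta)=\sum_X(2\pi)^4\delta^4(q-p_X)\langle\alpha|X\rangle\langle X|\beta\rangle . \tag{3}
$$
The $\bar B$ rate is $G\equiv d\Gamma/dq^2=\sqrt\lambda\,(\bar\psi,\bar\psi)/(32\pi^2m_B^3)$, with $\lambda=\lambda(m_B^2,m_M^2,q^2)$ the Källén function.

Each sector has an antiunitary CPT operator $\Theta$, which commutes with the momentum and leaves the vacuum invariant [17]. On operators at the origin it acts as
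$$
\Theta J_a\Theta^{-1}=(-1)^{n_a}J_a^\dagger,\qquad \Theta O_a\Theta^{-1}=(-1)^{n_a}O_a^\dagger .
$$
It maps a one-meson state to the antiparticle with the same momentum and the conjugate polarisation vector. For real $\epsilon$ we therefore have
$$
\langle M|J_a^\dagger|B\rangle=\xi\,(-1)^{n_a}\langle\bar M|J_a|\bar B\rangle^*,
$$
where the phase $\xi$ does not depend on $a$ or $\epsilon$. Inserting this in Eq. (2) gives $|\psi\rangle=\xi\,\Theta|\bar\psi\rangle$. Since $(\Theta\alpha,\Theta\beta)=(\beta,\alpha)$, we obtain
$$
(\psi,\psi)=(\bar\psi,\bar\psi). \tag{4}
$$

The decay of a vector meson into two pseudoscalars at helicity angle $\theta_M$ selects the real vector $\epsilon=\cos\theta_M\,\epsilon_L+\sin\theta_M\,\epsilon_T$. The two terms produce invisible states with different angular momenta along the decay axis, so they do not interfere. The distribution is
$$
\tfrac32\,G_L\cos^2\theta_M+\tfrac34\,G_T\sin^2\theta_M ,
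$$
where $G_T$ is summed over the two transverse polarisations.

By Eq. (4), **all direct CP asymmetries in these distributions vanish at every $q^2$.** This includes a light $Z'$ whose Breit–Wigner phase interferes with the SM amplitude. An asymmetry in its $\nu\bar\nu$ channel is cancelled by its other invisible channels. A nonzero direct asymmetry would require a failure of our assumptions, such as a non-local amplitude or visible decays of the mediator.

Flavour-specific distributions of any $b$ hadron are also unchanged by $O_a\to e^{i\theta}O_a$, which multiplies the amplitude by an overall phase. The same holds if only a non-interfering part of the $O_a$ is rotated. These phases can be reached through mixing.

## 3. Probing the invisible sector through interference between mixing and decay

We consider the pseudoscalar modes $B_d\to K_SX$ and $B_s\to\eta^{(\prime)}X$, and the vector modes $B_d\to K^{*0}(\to K_S\pi^0)X$ and $B_s\to\phi X$. We write $x=\Delta m/\Gamma$ and $y=(\Gamma_{\rm light}-\Gamma_{\rm heavy})/2\Gamma$.

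The usual evolution formulae [18] apply to each $X$. We include in $\psi$ and $\bar\psi$ the constant amplitudes for $M$ and $\bar M$ to reach the common final state, and we sum over $X$. Eq. (4) removes the $\cos(x\Gamma t)$ term, leaving
$$
G_i(t)=G_i\,e^{-\Gamma t}\big[\cosh(y\Gamma t)-h_i\sinh(y\Gamma t)\mp s_i\sin(x\Gamma t)\big], \tag{5}
$$
$$
z_i\equiv h_i+is_i=\Big(\frac qp\Big)_B\frac{(\psi,\bar\psi)}{(\psi,\psi)},\qquad |z_i|\le1 . \tag{6}
$$
The upper sign refers to an initial $B$. The label $i=P,L,T$ denotes the pseudoscalar, longitudinal and transverse channels, and the rates $G_i$ are normalised to $B\to MX$. The bound in Eq. (6) is the Cauchy–Schwarz inequality.

At a $B$ factory, $t$ becomes $\Delta t$ and the exponential becomes $e^{-\Gamma|\Delta t|}$. For incoherent production, integrating Eq. (5) gives the asymmetry and the untagged mean decay time:
$$
\langle A_i\rangle=-\frac{1-y^2}{1+x^2}\,\frac{x\,s_i}{1-yh_i},\qquad
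\Gamma\langle t\rangle_i=\frac{1+y^2-2yh_i}{(1-y^2)(1-yh_i)} . \tag{7}
$$
Since $y\simeq0$ for $B_d$, only the $s_i$ are accessible there.

### 3.1 Quark bilinears

Eqs. (4)–(7) hold for operators of any dimension. We now specialise to the bilinears $\bar s\Gamma b$, with the $O_a$ still arbitrary. For $q^2>0$ these couplings reduce to six currents:
$$
\begin{aligned}
J_V^\mu&=\bar s\gamma^\mu b,& J_D^\mu&=\partial_\nu(\bar s\sigma^{\mu\nu}b),& J_S&=\partial_\mu J_V^\mu,\\
J_A^\mu&=\bar s\gamma^\mu\gamma_5b,& J_{D5}^\mu&=-\partial_\nu(\bar s\sigma^{\mu\nu}\gamma_5b),& J_{S5}&=\partial_\mu J_A^\mu .
\end{aligned} \tag{8}
$$
The scalar and pseudoscalar densities are proportional to $J_S$ and $J_{S5}$ by the equations of motion. The part of a vector operator along $q$ couples to the same two currents. An antisymmetric tensor splits into two vectors transverse to $q$, which couple to the dipole currents $J_D$ and $J_{D5}$.

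Thus $O_S$ and $O_{S5}$ create states of spin 0, and the other four operators are transverse and create states of spin 1. The two spins do not interfere.

For an operator $Q$ of either kind, we write $Q$ for $Q|0\rangle$ and define two spectral functions,
$$
\rho[Q]=(Q,Q),\qquad \sigma[Q]=(Q^\dagger,Q). \tag{9}
$$
For spin 1 the factor $-g^{\mu\nu}+q^\mu q^\nu/q^2$ is stripped off. CPT gives $\rho[Q^\dagger]=\rho[Q]$, and hence $|\sigma|\le\rho$.

Every pair with $|\sigma|\le\rho$ can be realised. Take two independent Hermitian free fields $\Phi_{1,2}$ of the required spin and unit spectral density, and set
$$
Q=e^{\frac i2\arg\sigma}\left(\sqrt{\tfrac{\rho+|\sigma|}2}\;\Phi_1+i\sqrt{\tfrac{\rho-|\sigma|}2}\;\Phi_2\right). \tag{10}
$$
Free fields with a continuous mass spectrum allow any dependence on $q^2$.

Under charge conjugation, $J_a\to\varepsilon_aJ_a^\dagger$. The sign is $\varepsilon_a=-1$ for the first line of Eq. (8) and $+1$ for the second. Each hadronic final state $f$ above is a C eigenstate at fixed momenta and polarisation. As in Ref. [12], it follows that
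$$
\langle f|J_a^\dagger|B\rangle=c_f\,\varepsilon_a\langle f|J_a|\bar B\rangle,
$$
with $c_f$ independent of $a$.

Each transversity amplitude of spin $j$ involves only one line of Eq. (8). It does so through a combination $Q_i^{(j)}$ of the $O_a$ with real coefficients, given below. The state $\psi$ is therefore obtained from $\bar\psi$ by $\lambda_t\to\lambda_t^*$ and $Q\to c_f\varepsilon\,Q^\dagger$. Eq. (6) becomes
$$
G_i=\frac{|\lambda_t|^2\sqrt\lambda}{32\pi^2m_B^3}\sum_j\rho[Q_i^{(j)}],\qquad
z_i=\eta_i\,e^{i\chi}\zeta_i,\qquad
\zeta_i=\frac{\sum_j\sigma[Q_i^{(j)}]}{\sum_j\rho[Q_i^{(j)}]} . \tag{11}
$$

The factor $\eta_ie^{i\chi}$ does not depend on the invisible sector, so we can fix it in the SM. There all $Q$ are Hermitian, so $\zeta_i=1$, and the neutrino pair has the CP parity of the $J/\psi$. The signs are therefore those of the $J/\psi$ modes: $\eta_i=-1$ for $K_S$ and $\perp$, and $\eta_i=+1$ for $\eta^{(\prime)}$, $L$ and $\parallel$. The phases are [6]
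$$
\chi_d=-2(\beta+\beta_s),\qquad\chi_s=0 .
$$
NP in mixing would shift $\chi$ by an amount measurable in the $J/\psi$ modes. Numerical values below assume no such shift.

### 3.2 $B\to PX$

With the standard form factors [19], the two combinations are
$$
Q_P^{(0)}=(m_B^2-m_P^2)f_0\,O_S,\qquad
Q_P^{(1)}=\sqrt{\frac\lambda{q^2}}\left[f_+O_V+\frac{q^2f_T}{m_B+m_P}O_D\right]. \tag{12}
$$
For $B_d\to K_SX$, Eq. (11) gives
$$
s_K=s_{\rm SM}\,{\rm Re}\,\zeta_P-\sqrt{1-s_{\rm SM}^2}\;{\rm Im}\,\zeta_P, \tag{13}
$$
where $s_{\rm SM}=\sin(2\beta+2\beta_s)=0.736\pm0.009$ [6].

The form factors cancel at fixed $q^2$ if a single $O_a$ contributes. They also cancel if all the $O_a$ are Hermitian up to a common phase $e^{i\theta}$, in which case $\zeta=e^{2i\theta}$. For the neutrino operators of Ref. [6], one recovers $\zeta_P=\sum_\nu(C_L^\nu+C_R^\nu)^2/\sum_\nu|C_L^\nu+C_R^\nu|^2$.

Suppose now that the NP states are orthogonal to the SM neutrino pairs, as they are for new particles. Let $R\ge1$ be the ratio of the total yield to the SM yield in any kinematic selection. The spectral functions add, so
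$$
R\,\zeta_P=1+(R-1)\,\zeta_X,\qquad|\zeta_X|\le1 . \tag{14}
$$
By Eq. (10), every such $\zeta_X$ can occur. The exact range of the asymmetry is therefore
$$
|R\,s_K-s_{\rm SM}|\le R-1 . \tag{15}
$$
A violation would prove that NP interferes with the SM neutrino amplitude.

Equivalently, the NP fraction $f_X=1-1/R$ of the signal obeys
$$
f_X\ge\max\left\{\frac{s_{\rm SM}-s_K}{1+s_{\rm SM}},\ \frac{s_K-s_{\rm SM}}{1-s_{\rm SM}}\right\}. \tag{16}
$$
This bound is sharp and needs neither form factors nor $|V_{cb}|$.

### 3.3 $B\to VX$

With the form factors of Ref. [20], we have
$$
\begin{aligned}
Q_L^{(0)}&=\sqrt\lambda\,A_0\,O_{S5},\\
Q_L^{(1)}&=\frac{8m_Bm_V}{\sqrt{q^2}}\left[A_{12}O_A+\frac{q^2T_{23}}{2(m_B+m_V)}O_{D5}\right],\\
Q_\parallel^{(1)}&=\sqrt2\,(m_B+m_V)\left[A_1O_A+(m_B-m_V)T_2\,O_{D5}\right],\\
Q_\perp^{(1)}&=\sqrt{2\lambda}\left[\frac{V}{m_B+m_V}O_V+T_1O_D\right].
\end{aligned} \tag{17}
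$$
For a given real $\epsilon_T$, the last two amplitudes produce orthogonal linear polarisations of the invisible system. Hence
$$
G_T=G_\parallel+G_\perp,\qquad G_Tz_T=e^{i\chi}\left(G_\parallel\zeta_\parallel-G_\perp\zeta_\perp\right). \tag{18}
$$

These expressions give a criterion for a new CP phase. Suppose that the theory would conserve CP if $\lambda_t$ were real. All six currents transform under CP as $J\to-J^\dagger$, with spatial indices reflected. The unitary CP operator of the invisible sector must then exchange $Q$ and $-Q^\dagger$. This gives $\sigma=(Q^\dagger,Q)=(Q,Q^\dagger)=\sigma^*$, so that
$$
\text{no new CP phase}\quad\Longrightarrow\quad |s_i|\le s_{\rm SM}\ \ (B_d),\qquad s_i=0\ \ (B_s). \tag{19}
$$
The whole $B_d$ interval is attained by Eq. (10) with real $\sigma$, where $\Phi_1$ and $\Phi_2$ have opposite CP parities.

This changes the interpretation of the measurement. For the operators of Ref. [6], any departure of $s_K$ from $s_{\rm SM}$ signals a new phase. For a general invisible sector it does so only if $|s_K|>s_{\rm SM}$, while a nonzero $s_i$ in $B_s$ decays always does.

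Next, suppose that only $O_V$ and $O_A$ contribute, as for vector neutrino operators. Then $\zeta_P=\zeta_\perp\equiv\zeta_V$ and $\zeta_L=\zeta_\parallel$, and these numbers are the same for $B_d$ and $B_s$ at the same $q^2$. With $w=G_\perp/G_T$ for $B_s\to\phi X$, Eq. (18) reads
$$
z_T^\phi=(1-w)\,z_L^\phi-w\,e^{i\chi_s}\zeta_V .
$$
Define $\ell(z)={\rm Im}[e^{i(\chi_d-\chi_s)}z]$. Since $s_K=-{\rm Im}[e^{i\chi_d}\zeta_V]$, applying $\ell$ gives $\ell(z_T^\phi)=(1-w)\,\ell(z_L^\phi)+w\,s_K$. Therefore
$$
w=\frac{\ell(z_T^\phi)-\ell(z_L^\phi)}{s_K-\ell(z_L^\phi)},\qquad
\zeta_V=e^{-i\chi_s}\,\frac{(1-w)z_L^\phi-z_T^\phi}{w}. \tag{20}
$$
The solution is unique if the denominators are nonzero. In the SM, the first denominator equals $2s_{\rm SM}\simeq1.47$. For contact operators with massless neutrinos, the $\zeta_i$ are constant and Eq. (20) also holds after integration over $q^2$.

The transverse observables thus determine their own hadronic parameter. They also yield the complete complex number $\zeta_V$, of which $B_d\to K_SX$ measures only one projection.

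### 3.4 Exact allowed region

We fix the spectator quark and a value $0<q^2<(m_B-m_V)^2$, and ask which values of $(G_i,z_i)$ can occur together. Let $\mathcal C=\{(g,v)\in\mathbb R\times\mathbb C:|v|\le g\}$ be the light cone of the product $(g,v)\cdot(g',v')=gg'-{\rm Re}(v\,v'^*)$. By Eq. (6), each $(G_i,G_iz_i)$ lies in $\mathcal C$.

With dipole couplings there is no further constraint, provided that
$$
(m_B+m_P)(m_B+m_V)f_+T_1\ne q^2f_TV .
$$
Indeed, $O_V$ and $O_D$ can then be chosen so that $Q_P^{(1)}=0$ while $Q_\perp^{(1)}$ is arbitrary. The operators $O_S$ and $O_{S5}$ supply the $P$ and $L$ channels independently.

Without dipoles, Eqs. (12) and (17) give $G_\perp=a\,G_P^{(1)}$ and $G_\parallel=b\,G_L^{(1)}$, where the superscript denotes the spin-1 part and
$$
a=\Big(\frac{\lambda_V}{\lambda_P}\Big)^{3/2}\frac{2q^2V^2}{(m_B+m_V)^2f_+^2},\qquad
b=\frac{q^2(m_B+m_V)^2A_1^2}{32\,m_B^2m_V^2A_{12}^2}.
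$$
Here $\lambda_P$ and $\lambda_V$ are the Källén functions of the two modes. From the observables we form
$$
u_1=aG_P\,(1,-\eta_Pz_P),\quad u_2=bG_L\,(1,z_L),\quad u_3=G_T\,(1,z_T),\quad u_4=u_1+u_2-u_3 .
$$

**The observables can be produced by an invisible sector without dipole couplings if and only if all four $u_k$ lie in $\mathcal C$ and**
$$
(u_1\!\cdot\!u_2)(u_3\!\cdot\!u_4)\le(u_1\!\cdot\!u_3)(u_2\!\cdot\!u_4)+(u_1\!\cdot\!u_4)(u_2\!\cdot\!u_3)+\sqrt{u_1^2\,u_2^2\,u_3^2\,u_4^2}. \tag{21}
$$

To prove this, let $r=G_\perp(1,z_\perp)$. By Eqs. (11) and (18), the four vectors
$$
r,\qquad u_1-r,\qquad u_3-r,\qquad u_2-u_3+r \tag{22}
$$
are the contributions of $O_V$, $O_S$, $O_A$ and $O_{S5}$, respectively, up to positive factors and a rotation of the complex component. They must therefore lie in $\mathcal C$. Conversely, if they do for some $r$, Eq. (10) realises each of them with independent fields, the SM term being cancelled by a neutrino contact operator. So we must decide when such an $r$ exists. Each $u_k$ is a sum of two vectors in Eq. (22), which shows that $u_k\in\mathcal C$ is necessary.

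If $u_1+u_2$ is null or zero, all the $u_k$ are parallel. Both sides of Eq. (21) then vanish, and a suitable multiple of $u_1$ serves as $r$.

Otherwise, a Lorentz transformation and a rescaling set $u_1+u_2=(1,0)$. They preserve both $\mathcal C$ and Eq. (21). We identify $(g,v)$ with the real symmetric matrix $g\,\mathbb 1+{\rm Re}\,v\,\sigma_3+{\rm Im}\,v\,\sigma_1$, so that $\mathcal C$ becomes the cone of positive semidefinite matrices.

We now use the theorem of Busch and Schmidt [16]. Let $e,f$ be Hermitian $2\times2$ matrices between $0$ and $\mathbb 1$, and let $e'=\mathbb 1-e$ and $f'=\mathbb 1-f$. There is a Hermitian $r$ with $r$, $e-r$, $f-r$ and $\mathbb 1-e-f+r$ all positive semidefinite if and only if
$$
(e\!\cdot\!e')(f\!\cdot\!f')\le(e\!\cdot\!f)(e'\!\cdot\!f')+(e\!\cdot\!f')(e'\!\cdot\!f)+\sqrt{(e\!\cdot\!e)(e'\!\cdot\!e')(f\!\cdot\!f)(f'\!\cdot\!f')}.
$$
The dot denotes the Minkowski product of the Pauli components. Taking $e=u_1$ and $f=u_3$ gives Eqs. (21) and (22). Since these matrices are real, a Hermitian solution $r$ can be replaced by its real part. This completes the proof.

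Eq. (21) does not follow from the cone conditions. For example, $u_1=(1,1)$, $u_2=(1,-1)$ and $u_3=(1,i)$ satisfy those conditions, but Eq. (21) would read $4\le2$.

For $B_d$, the observables are $G_i^\pm=G_i(1\pm s_i)\ge0$, and the exact region is
$$
G_T^+\le a\,G_P^++b\,G_L^+,\qquad G_T^-\le a\,G_P^-+b\,G_L^- . \tag{23}
$$
Necessity follows from $u_4\in\mathcal C$. For sufficiency, assign to spin 1 the fraction $G_T^\pm/(aG_P^\pm+bG_L^\pm)$ of both $G_P^\pm$ and $G_L^\pm$, and assign the rest to spin 0. Each resulting pair of non-negative numbers comes from a vector in $\mathcal C$, so Eq. (10) realises it.

For vector neutrino operators, the sum of the two conditions becomes the known relation among the rates [21]. For NP that does not interfere with the SM, Eqs. (21) and (23) apply after subtracting the SM from $G_i$ and $G_iz_i$.

### 3.5 Summary

- For any local coupling, there is no direct asymmetry, and Eqs. (5) and (6) give the complete time dependence.
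- For quark bilinears, mixing measures $\sigma/\rho$, while the rates measure $\rho$.
- Eq. (15) tests for interference with SM neutrinos, and Eq. (19) tests for a new CP phase.
- Eqs. (21) and (23) are the only constraints at fixed $q^2$ in the absence of dipoles. Their violation would require dipole couplings or operators beyond the bilinears.

## 4. Numerical estimates of NP sensitivity

### 4.1 NP benchmarks

We take couplings equal to $\lambda_t$ times a real number, as generated by top loops. Integration by parts and the equations of motion give
$$
\partial_\mu \mathsf a\;\bar s\gamma^\mu P_Lb\ \to\ i\,\mathsf a\,(m_b\,\bar sP_Rb-m_s\,\bar sP_Lb) \tag{24}
$$
for an axion-like particle $\mathsf a$. A Higgs-mixed scalar $S$ couples instead to $S\,(m_b\,\bar sP_Rb+m_s\,\bar sP_Lb)$.

For $m_s\to0$ the two couplings differ by a factor $i$. By Sec. 2, no flavour-specific distribution can then separate them. The remaining difference can be absorbed in a right-handed coupling of $\mathsf a$ of relative size $O(m_s/m_b)$.

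In the basis of Eq. (8), however, the $O_a$ are Hermitian for $\mathsf a$ and anti-Hermitian for $S$, for any $m_s$. Hence $\zeta_X=+1$ and $\zeta_X=-1$, respectively. This determines the CP parity relative to the CKM phase: a pseudoscalar whose coupling is $i\lambda_t$ times a real number would also give $-1$.

If all the new $O_a$ carry the same nonzero conserved charge, $Q$ and $Q^\dagger$ create orthogonal states and $\zeta_X=0$. Examples are a complex scalar with a single coupling and a single lepton-number-violating operator.

Table 1 collects the predictions. As an illustration, we also combine each case with the SM at $R=2.85$, the value given by the central branching ratios of Refs. [2,3]. At this $R$, Eq. (15) gives $-0.39\le s_K\le0.91$ for any non-interfering sector.

| Invisible state | $\zeta_X$ | $s_K$, NP only | $s_K$, $R=2.85$ | $\Gamma\langle t\rangle_L$ in $B_s\to\phi X$, NP only |
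|---|---|---|---|---|
| Axion-like particle; real vector with vector or dipole coupling | $+1$ | $+0.74$ | $+0.74$ | $0.93$ |
| State with a conserved charge | $0$ | $0$ | $+0.26$ | $1.01$ |
| Higgs-mixed scalar; scalar pair through the Higgs portal | $-1$ | $-0.74$ | $-0.22$ | $1.08$ |

*Table 1. Predictions from Eqs. (7), (13) and (14), with $y_s=0.07$ as in Ref. [6]. At fixed $R$ they do not depend on form factors or on the invisible masses.*

### 4.2 Prospects at Belle II and FCC-$ee$

Consider $N$ signal events at a $B$ factory, tagged with efficiency $\varepsilon$ and dilution $D$. Assume a known background with the same time distribution and no asymmetry, and let $B/S$ be the background-to-signal ratio.

By Eq. (5), the mean of the tag sign times $\sin(x\Gamma\Delta t)$ is $D\,s_K\,I$ for the signal. Here
$$
I=\langle\sin^2(x\Gamma\Delta t)\rangle=\frac{2x^2}{1+4x^2}=0.352\qquad\text{for }x=0.77 .
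$$
The mean square of the same quantity is $I$. The corresponding estimator therefore has the error
$$
\delta s_K\le\frac{1.69}{\sqrt{N_{\rm eff}}},\qquad N_{\rm eff}=\frac{N\varepsilon D^2}{1+B/S}. \tag{25}
$$

The cases $\zeta_X=\pm1$ are five standard deviations apart for $N_{\rm eff}\simeq33$ in a pure NP sample, and for $N_{\rm eff}\simeq80$ at $R=2.85$. For comparison, $5\times10^{10}$ neutral $B$ mesons and the efficiency of $10^{-3}$ assumed in Ref. [6] would give about 150 events of $K_S(\to\pi^+\pi^-)X$ at the branching ratio of Ref. [3]. The test may thus be within reach of Belle II, if the background and the $K_S$ vertex reconstruction allow it.

The asymmetry is also sensitive to a small NP fraction. For $\zeta_X=-1$, Eq. (14) gives $\delta f_X=\delta s_K/(2s_{\rm SM})$. This is below the present $7\%$ uncertainty of the SM rate once $N_{\rm eff}\gtrsim250$.

At a $Z$ factory, the effective lifetime [22] of $B_s\to\phi X$ gives the same information without tagging or resolving the oscillations. For $h_L=\pm1$, the decay is a single exponential of width $\Gamma(1\pm y)$. The two mean times differ by $2y/[\Gamma(1-y^2)]$, and the error on either is at most $1/[\Gamma(1-y)\sqrt N]$. A separation of five standard deviations needs
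$$
N\simeq\left[\frac{5(1+y)}{2y}\right]^2\simeq1500
$$
background-free NP events. This can be compared with the $2\times10^4$ SM events projected for FCC-$ee$ in Ref. [6].

These estimates are statistical only. They omit time resolution, acceptance and systematic errors, which require a detector study.

## 5. Summary and Conclusions

We have extended the mixing observables of $b\to s\nu\bar\nu$ decays to arbitrary local couplings and arbitrary invisible sectors. CPT excludes direct CP violation in these modes regardless of invisible strong phases. For quark bilinears, mixing measures the spectral function $\sigma$, which the rates cannot determine, and we have found the exact region allowed for the observables.

Several consequences need no form factors. The $K_S$ asymmetry bounds the fraction of the signal carried by new particles. It establishes a new CP phase in a model-independent way only if its magnitude exceeds $0.74$, whereas any nonzero $B_s$ asymmetry does so. For vector operators, the $K_S$ and $\phi$ modes together fix both the vector and the axial value of $\zeta$.

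If the Belle II excess is due to a new boson with CKM-aligned couplings, the sign of its $K_S$ asymmetry, or the lifetime measured in $B_s\to\phi X$, would determine its CP parity.
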